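\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varphi}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\addtocounter{section}{-1}
\numberwithin{equation}{section}

\title{Uniformization of stable laminations of holomorphic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

Consider an automorphism $f$ of a complex manifold $M$ which is hyperbolic on
a compact invariant set $K$, with stable bundle $E^s$ of rank $k\ge2$. Through
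each $p\in K$ passes a stable manifold $W^s_p$, an immersed complex manifold
of dimension $k$. Bedford~\cite{bedford} asked for its complex structure.

Jonsson and Varolin~\cite{jv} answered this in two situations, and in both
they obtained a normal form for $f$. Over a set of total measure, the manifolds
$W^s_p$ can be identified with the spaces $E^s_p$ so that $f$ becomes a
triangular polynomial map; the identification is measurable in $p$. If the
rates of contraction are pinched within a factor of two, the identification
exists over all of $K$, is continuous, and makes $f$ linear. They conjectured
that $W^s_p\cong\C^k$ for every $p\in K$ without any pinching, and a proof of
this was published by Bera and Verma~\cite{bv}. That statement concerns one
stable manifold at a time, and it leaves the following question.
\begin{center}
  \textbf{Problem:} \textit{How much of the normal form survives over a whole
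  hyperbolic set?}
\end{center}

We show that the continuity survives and that the triangular polynomial form
does not. Let $\cw^s=\bigsqcup_{p\in K}W^s_p$, with the lamination topology
described in Section~\ref{charts}. The map $f$ acts on $\cw^s$.

\begin{mthm}\label{main}
  Assume that $W^s_p$ is biholomorphic to $\C^k$ for every $p\in K$. Then
  there are a homeomorphism $\Psi:\cw^s\to E^s$ over $K$ and a homeomorphism
  $P:E^s\to E^s$ over $f$ such that
  \begin{enumerate}
  \item each $\Psi_p:W^s_p\to E^s_p$ is biholomorphic, with $\Psi_p(p)=0$ and
    $(d\Psi_p)_p=\id$;
  \item each $P_p:E^s_p\to E^s_{fp}$ is biholomorphic, and
    $\Psi\circ f=P\circ\Psi$;
  \item $|P^Nv|\to0$ uniformly for $v$ in compact subsets of $E^s$.
  \end{enumerate}
\end{mthm}

\begin{remark*}
  According to~\cite{bv}, the hypothesis is always satisfied. Thus the stable
  lamination of every hyperbolic set is isomorphic to its stable vector
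  bundle, with no condition on the rates of contraction. We keep the
  hypothesis in the statement because no proof below depends on~\cite{bv}.
\end{remark*}

The maps $P_p$ are entire. To see how far they can be from the normal form
of~\cite{jv}, exhaust $W^s_p$ by the sets
$$\Omega_{p,N}:=f^{-N}\bigl(W^s_{\mathrm{loc}}(f^Np)\bigr),\qquad N\ge0.$$
We say that $\vp\in\co(W^s_p)$ has \emph{order at most $\theta$} if
$$\log^+\sup_{\Omega_{p,N}}|\vp|=O(N^\theta).$$
This does not depend on the size of the local stable manifolds. At a fixed
point, the Poincar\'e--Dulac coordinates have order at most $1$. More
generally, the same holds whenever $f$ has a triangular normal form along the
orbit of $p$ (Definition~\ref{nf} and Proposition~\ref{nf-order}). So functions
of order at most $1$ play the part of polynomials.

\begin{mthm}\label{wild}
  There is an automorphism $f$ of a three-dimensional complex manifold, with a
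  horseshoe $K$ for which $k=2$, such that for all $p$ in a residual subset of
  $K$,
  \begin{enumerate}
  \item $W^s_p$ is biholomorphic to $\C^2$;
  \item every holomorphic function on $W^s_p$ of order at most $4/3$ is
    constant;
  \item $f$ has no triangular normal form along the orbit of $p$.
  \end{enumerate}
\end{mthm}

Hence the normal form theorem of~\cite{jv}, valid almost everywhere for every
invariant measure, can fail at the generic point in the sense of Baire. At such
a point no choice of uniformization has even one coordinate of order $1$. Some
bound on the order is needed in (2), as the next result shows.

\begin{mthm}\label{finite}
  For every hyperbolic set $K$ there is $\theta<\infty$ such that, for every
  $p\in K$, the functions of order at most $\theta$ are dense in $\co(W^s_p)$.
\end{mthm}

These results fall short of my original aim, which was to decide the complex
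structure of every $W^s_p$ by a direct argument. They give neither a new proof
of the conjecture of~\cite{jv} nor a counterexample to it.

\medskip

We turn to earlier work. Forn\ae ss and Stens\o nes~\cite{fs} reduced the
conjecture to a statement on non-autonomous basins. Before~\cite{bv}, that
statement was proved under various assumptions on the rates of
contraction~\cite{aam,am,ps,wold}, and Forn\ae ss and Wold~\cite{fw} showed
that the basins are always elliptic. Basins without a uniform lower bound on
the contraction are studied in~\cite{fornaess,bt}. Continuous polynomial
normal forms under a narrow band hypothesis are due to Guysinsky and
Katok~\cite{gk}. For abstract sequences of germs, an obstruction to
triangular forms already appears in~\cite{aam}. Part (2) of
Theorem~\ref{wild} is a statement about the manifold and its exhaustion, and
does not refer to any class of models.

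The proof of Theorem~\ref{main} combines the scaling isotopy of Anders\'en and
Lempert~\cite{al}, the exhaustion argument of Wold~\cite{wold}, and a finite
induction like the one in Michael's selection theorem~\cite{michael}. The
difficulty is that a uniformization of one stable manifold extends to its
neighbors only on a bounded set. The Schwarz lemma keeps the scaling isotopy
inside such a set, and this makes gluing possible. The orbits in
Theorem~\ref{wild} are modeled on the sequences of Forn\ae ss~\cite{fornaess}
and on the trains of~\cite{am,ps}. We analyze them with an expansion in
approximate roots in the manner of Abhyankar and Moh~\cite{abm}.

Section~\ref{charts} sets up charts and families of Runge embeddings.
Section~\ref{glue} contains the gluing argument, and Theorem~\ref{main} is
proved in Section~\ref{main-proof}. In Section~\ref{order} we relate normal
forms to the order of functions and prove Theorem~\ref{finite}. The horseshoe
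is built in Section~\ref{horse}, and Theorem~\ref{wild} is proved in
Section~\ref{wild-proof}.

\section{Charts and Runge embeddings}\label{charts}

For a Hermitian vector bundle $V$, let $V(r)$ be the bundle of open balls of
radius $r$. We write $E=E^s$ and $A=df|E$, and choose a continuous Hermitian
metric on $E$ with $\|A\|<1$.

The stable manifold theorem provides holomorphic embeddings $\chi_p$ of a ball
in $E_p$ into $W^s_p$, depending continuously on $p$, with $\chi_p(0)=p$ and
$d\chi_p(0)=\id$; see~\cite{shub} and~\cite[\S1]{jv}. Put
$F_p=\chi_{fp}^{-1}\circ f\circ\chi_p$. After multiplying the metric by a large
constant, $\chi$ is defined on $E(3)$ and $A_p^{-1}F_p$ is as close to the
identity there as we wish. We may therefore assume that $F_p(E_p(2))$ is
convex and that, for some $0<a<b<1$,
\begin{equation}\label{rates}
  E_{fp}(ar)\subset F_p(E_p(r))\subset E_{fp}(br),\qquad 0<r\le2.
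\end{equation}
Set
$$\iota_{p,N}:=f^{-N}\circ\chi_{f^Np}:E_{f^Np}(2)\to W^s_p,\qquad
\Omega_{p,N}:=\iota_{p,N}(E_{f^Np}(1)).$$
The images of the maps $\iota_{p,N}$ increase to $W^s_p$. Each is Runge in the
next by convexity, so each is Runge in $W^s_p$. We give $\cw^s$ the topology
for which every map $(p,v)\mapsto\iota_{p,N}(v)$ is an open embedding.

\subsection*{Families}
A \emph{Runge embedding} is an equidimensional injective holomorphic map whose
image is Runge in the target. Let $V$ be a Hermitian bundle of rank $k$ over a
subset $X$ of $K$. A \emph{family} is a continuous map $\phi:V(R)\to\cw^s$ such
that each $\phi_p:V_p(R)\to W^s_p$ is a Runge embedding with $\phi_p(0)=p$. For
example, $\iota_N=(\iota_{p,N})_p$ is a family, with $V=(f^N)^*E$. A family $g$
is \emph{$\delta$-close to $\phi$ on $V(r)$} if $dg_p(0)=d\phi_p(0)$ for all
$p$, and $\phi^{-1}g$ is defined and satisfies $|\phi^{-1}g-\id|\le\delta$ on
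$V(r)$. We use the same words when the target is a vector bundle instead of
$\cw^s$.

Let $B(r)$ denote a ball in $\C^k$ centered at $0$. We will often use two
elementary facts.
\begin{itemize}
\item[(R)] If $\phi$ is a Runge embedding of a ball $B$ and $\alpha$ is an
  injective holomorphic map from a ball into $B$, then $\phi\circ\alpha$ is a
  Runge embedding if and only if $\alpha$ has Runge image in $\C^k$.
\item[(D)] If $u:B(r)\to\C^k$ is injective and holomorphic and
  $|u-\id|\le\delta$, then $u(B(r))\supset B(r-\delta)$, and
  $|u^{-1}-\id|\le\delta$ on $B(r-\delta)$.
\end{itemize}
The first holds because polynomials are dense in $\co(B)$. For the second,
apply Brouwer's theorem to $z\mapsto w+z-u(z)$ on the closed ball of radius
$\delta$ about $w$. We also need the following theorem.

\begin{thm}[\cite{al}]\label{AL}
  For $k\ge2$, every Runge embedding of a ball into $\C^k$ is a locally uniform
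  limit of automorphisms of $\C^k$.
\end{thm}

After composing with affine maps tending to the identity, the automorphisms
can be taken to have the same $1$-jet at $0$ as the embedding.

\begin{lem}\label{scale}
  Let $\alpha:B(R)\to B(R')$ be a Runge embedding with $\alpha(0)=0$ and
  $d\alpha(0)=\id$. Put $\alpha_0=\id$ and $\alpha_t(z)=t^{-1}\alpha(tz)$ for
  $0<t\le1$. Then $\alpha_t$ is a Runge embedding of $B(R)$ into the same ball
  $B(R')$, it depends continuously on $(t,\alpha)$, and
  $$\sup_{B(r)}|\alpha_t-\id|\le\sup_{B(r)}|\alpha-\id|,\qquad r\le R.$$
  If $\alpha$ is an automorphism of $\C^k$, then so is $\alpha_t$.
\end{lem}

\begin{proof}
  The Schwarz lemma gives $|\alpha(z)|\le(R'/R)|z|$, and hence the same bound
  for $\alpha_t$. Applied to $\alpha-\id$ on $B(r)$, it gives the displayed
  inequality. The image $t^{-1}\alpha(B(tR))$ is Runge by (R). The other
  assertions follow from the power series of $\alpha$.
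\end{proof}

\section{Gluing local uniformizations}\label{glue}

In this section $X\subset K$ is compact. We regard $X$ as a subset of some
$\R^n$.

\begin{prop}\label{extend}
  Assume that $W^s_p\cong\C^k$ for all $p\in X$, and let $\phi:V(2)\to\cw^s$ be
  a family over $X$. For all $R\ge2$ and $\delta>0$ there is a family
  $V(R)\to\cw^s$ over $X$ which is $\delta$-close to $\phi$ on $V(1)$.
\end{prop}

\begin{proof}
  Put $c=2^n$, and fix $\eta>0$ with $2c\eta\le\delta$ and $c^2\eta\le1/4$.

  \emph{Step 1.} We claim that for every $N$ there are $N'\ge N$ and $s>0$ with
  the following property. Over every $U\subset X$ of diameter less than $s$
  there is a family $g:V(R_U)\to\cw^s$, with $R_U\ge R$, which is $\eta$-close
  to $\phi$ on $V(3/2)$ and satisfies
  \begin{equation}\label{sandwich}
    \Omega_{p,N}\subset g_p(V_p(R_U))\subset\Omega_{p,N'},\qquad p\in U.
  \end{equation}

  Fix $q\in X$. Since $W^s_q\cong\C^k$, Theorem~\ref{AL} gives a biholomorphism
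  $G:V_q\to W^s_q$ which is $\eta/2$-close to $\phi_q$ on $V_q(7/4)$. Choose
  $R_q\ge R$ and then $N_q\ge N$ so that
  $$\overline{\Omega_{q,N}}\subset G(V_q(R_q-1)),\qquad
  G(V_q(R_q+1))\subset\Omega_{q,N_q}.$$
  Let $h=\iota_{q,N_q}^{-1}\circ G$ on $V_q(R_q+1)$. Trivialize $V$ and
  $(f^{N_q})^*E$ unitarily near $q$, and define
  $$g_p:=\iota_{p,N_q}\circ h\circ L_p\quad\text{on }V_p(R_q),$$
  where $L_p$ is the linear map for which $dg_p(0)=d\phi_p(0)$. Then $L_p$ is
  continuous and $L_q=\id$. For $p$ near $q$, the map $g_p$ is a Runge
  embedding by (R). By continuity and (D), it is $\eta$-close to $\phi_p$ on
  $V_p(3/2)$ and satisfies~\eqref{sandwich} with $N'=N_q$. Finitely many of
  these neighborhoods cover $X$. Let $N'$ be the largest of the corresponding
  $N_q$, and let $s$ be a Lebesgue number of the cover. This proves the claim.

  \emph{Step 2.} Starting from $N_0=0$, apply the claim $c$ times to obtain
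  $N_i=N_{i-1}'$ for $1\le i\le c$. Let $s$ be the least of the $c$ numbers
  that it provides. We choose a cover only now.

  Color the points of a lattice $\sigma\Z^n$ with $c$ colors according to the
  parities of their coordinates. Let $X_i$ be the part of $X$ lying in the
  closed cubes of side $\sigma$ centered at points of color $i$. Let $U_i$ be
  the part lying in the concentric open cubes of side $3\sigma/2$. The compact
  sets $X_i\subset U_i$ cover $X$. If $\sigma$ is small, each $U_i$ is a finite
  disjoint union of open sets of diameter less than $s$. Hence over $U_i$ we
  have a family $g^i$ as in Step 1, with $(N,N')=(N_{i-1},N_i)$. Its radius may
  differ from one of these open sets to another.

  \emph{Step 3.} Put $\delta_i=2i\eta$ and $r_i=3/2-i^2\eta$, so that
  $r_i=r_{i-1}-\delta_{i-1}-\eta$. We construct inductively a family
  $\psi^i:V(R)\to\cw^s$ over an open neighborhood $O_i$ of
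  $X_1\cup\dots\cup X_i$ in $X$. It will be $\delta_i$-close to $\phi$ on
  $V(r_i)$, and $\psi^i_p$ will take values in $\Omega_{p,N_i}$. We begin with
  $O_0=\emptyset$.

  Suppose that $\psi^{i-1}$ is given. Over $O_{i-1}\cap U_i$, the first
  inclusion in~\eqref{sandwich} shows that
  $$\alpha:=(g^i)^{-1}\circ\psi^{i-1}$$
  is defined on all of $V(R)$. On each fiber it is a Runge embedding tangent to
  the identity, and by (D) we have $|\alpha-\id|\le\delta_{i-1}+\eta$ on
  $V(r_i)$. Choose a continuous function $t:X\to[0,1]$ which vanishes near
  $X_i$ and equals $1$ outside a compact subset of $U_i$. Let
  $O_i=O_{i-1}\cup\mathrm{int}\{t=0\}$, and set
  $$\psi^i_p:=\begin{cases}
    g^i_p\circ(\alpha_p)_{t(p)}, & p\in O_{i-1}\cap U_i,\\
    \psi^{i-1}_p, & p\in O_{i-1}\cap\mathrm{int}\{t=1\},\\
    g^i_p|V_p(R), & p\in\mathrm{int}\{t=0\}.
  \end{cases}$$
  The first line makes sense because, by Lemma~\ref{scale}, $(\alpha_p)_t$
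  takes values in the ball on which $g^i_p$ is defined. The three open sets
  cover $O_i$, and the formulas agree on overlaps. Thus $\psi^i$ is a family
  with values in $\Omega_{p,N_i}$. By Lemma~\ref{scale} again,
  $(\alpha_p)_t$ moves points of $V_p(r_i)$ by at most $\delta_{i-1}+\eta$. So
  it maps $V_p(r_i)$ into $V_p(3/2)$, and $\psi^i$ is $\delta_i$-close to
  $\phi$ on $V(r_i)$.

  The family $\psi^c$ has the required properties.
\end{proof}

The same argument gives a bundle version of Theorem~\ref{AL}. For results of
this type with parameters, see~\cite{kutz}.

\begin{prop}\label{ALfam}
  Let $V,V'$ be Hermitian bundles of rank $k$ over $X$, and let
  $\phi:V(R)\to V'$ be a family. For $r<R$ and $\delta>0$ there is a
  homeomorphism $T:V\to V'$ over $X$, biholomorphic on fibers, which is
  $\delta$-close to $\phi$ on $V(r)$.
\end{prop}

\begin{proof}
  Fix $r'\in(r,R)$ and $\eta>0$ with $2c\eta\le\delta$ and $c^2\eta\le r'-r$.
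  By Theorem~\ref{AL} and a linear correction as in Step 1, every point of $X$
  has a neighborhood carrying a continuous family of biholomorphisms
  $V_p\to V'_p$ which is $\eta$-close to $\phi$ on $V(r')$. Glue these as in
  Steps 2 and 3, with $r'$ in place of $3/2$. Now $\alpha$ and $\alpha_t$ are
  automorphisms of the fibers, so~\eqref{sandwich} is not needed. The inverses
  depend continuously on $p$ by (D).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main-proof}

Call a compact set $X\subset K$ \emph{extendable} if the conclusion of
Proposition~\ref{extend} holds over $X$ for each of the families $\iota_N$.

\begin{prop}\label{exhaust}
  If $X$ is extendable, there is a homeomorphism $\Phi:E|X\to\cw^s|X$ over $X$
  such that each $\Phi_p$ is biholomorphic, with $\Phi_p(0)=p$ and
  $d\Phi_p(0)=\id$.
\end{prop}

\begin{proof}
  Let $\epsilon_i=2^{-i-4}$, $r_0=1$ and $\psi_0=\chi|E(2)$. We construct radii
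  $r_{i+1}\ge r_i+1$ and families $\psi_i:E(r_i+1)\to\cw^s$ such that
  \begin{itemize}
  \item[(a)] $\psi_{i+1}$ is $\epsilon_i$-close to $\psi_i$ on $E(r_i)$;
  \item[(b)] $\psi_{i+1}(E_p(r_{i+1}-1))\supset\Omega_{p,i}$ for all $p\in X$.
  \end{itemize}

  Given $\psi_i$, use compactness to find $N$ such that, with $V=(f^N)^*E$, the
  set $\iota_N(V(1/2))$ contains $\psi_i(E(r_i+1/2))$ and all the
  $\Omega_{p,i}$. Let $\alpha=\iota_N^{-1}\psi_i$ on $E(r_i+1/2)$. By
  Proposition~\ref{ALfam} there is a fiberwise biholomorphic homeomorphism
  $T:E\to V$ which is $\epsilon_i/2$-close to $\alpha$ on $E(r_i)$. Choose
  $r_{i+1}\ge r_i+1$ and then $R\ge2$ with
  $$V(1)\subset T(E(r_{i+1}-1)),\qquad T(E(r_{i+1}+1))\subset V(R).$$
  Since $X$ is extendable, there is a family $g:V(R)\to\cw^s$ which is
  $\delta$-close to $\iota_N$ on $V(1)$, with $\delta<1/2$ as small as we like.
  Put $\psi_{i+1}=g\circ T$. The set $T(E(r_i))$ is relatively compact in the
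  image of $\alpha$, so (a) holds for small $\delta$. By (D) we have
  $g(V(1))\supset\iota_N(V(1/2))$, which gives (b).

  Let $u_i=\psi_i^{-1}\psi_{i+1}$. Since $\sum\epsilon_i=1/8$, the maps
  $$u_{i,l}:=\psi_i^{-1}\psi_l=u_i\circ\dots\circ u_{l-1},\qquad l>i,$$
  are defined on $E(r_i-1/4)$ and move its points by at most $1/8$. By Cauchy's
  estimates they are $2$-Lipschitz on the fibers of $E(r_i-3/8)$. Therefore
  $|u_{i,l+1}-u_{i,l}|\le2\epsilon_l$ on $E(r_i-1/2)$, and $u_{i,l}$ converges
  uniformly there as $l\to\infty$, to a map $U_i$. It follows that $\psi_l$
  converges to a continuous, fiberwise holomorphic map $\Phi$, equal to
  $\psi_i\circ U_i$ on $E(r_i-1/2)$.

  On each fiber, $U_i$ is a limit of injective maps and is tangent to the
  identity at $0$. So $U_i$ is injective, and hence so is $\Phi$. By (D) and
  (b), the image under $\Phi$ of $E_p(r_{i+1}-1/2)$ contains $\Omega_{p,i}$.
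  Thus $\Phi$ is surjective and proper, and so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Proposition~\ref{extend}, $K$ is extendable. Let $\Psi=\Phi^{-1}$ and
  $P=\Psi\circ f\circ\Phi$. Then (1) and (2) hold. A compact subset of $\cw^s$
  lies in the image of some $\iota_N$. By~\eqref{rates}, its iterates converge
  uniformly to the section $p\mapsto p$. Since $\Psi$ is continuous, this gives
  (3).
\end{proof}

For use in Theorem~\ref{wild} we record one more consequence.

\begin{cor}\label{gdelta}
  The set of $p\in K$ for which $W^s_p\cong\C^k$ is a $G_\delta$ set.
\end{cor}

\begin{proof}
  For integers $N\ge0$ and $R\ge2$, let $O_{N,R}$ be the set of $p$ for which
  there is a Runge embedding into $W^s_p$ of a ball in $E_{f^Np}$ of radius
  greater than $R$, which is $\delta$-close to $\iota_{p,N}$ on $E_{f^Np}(r)$
  for some $\delta<1/R$ and $r>1$. After a slight decrease of the radii, the
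  formula for $g_p$ in Step 1 of Proposition~\ref{extend} transports such an
  embedding to nearby points. So $O_{N,R}$ is open. If $W^s_p\cong\C^k$, then
  $p$ lies in every $O_{N,R}$ by Theorem~\ref{AL}. Conversely, if $p$ lies in
  every $O_{N,R}$, then $\{p\}$ is extendable, and $W^s_p\cong\C^k$ by
  Proposition~\ref{exhaust}.
\end{proof}

\section{Normal forms and functions of finite order}\label{order}

\subsection*{Triangular normal forms}
The following definition keeps only a few features of the normal form
of~\cite{jv}. It allows the coefficients to grow exponentially, whereas
in~\cite{jv} they are slowly varying.

\begin{defn}\label{nf}
  A \emph{triangular normal form along the orbit of $p$} consists of injective
  holomorphic maps $\Psi_n:W^s_{f^np}\to\C^k$ and maps $P_n:\C^k\to\C^k$,
  $n\ge0$, with $\Psi_{n+1}\circ f=P_n\circ\Psi_n$. We require that, for some
  splitting $\C^k=V_1\oplus\dots\oplus V_l$ and some $C\ge1$, the following
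  hold.
  \begin{itemize}
  \item[(a)] The $i$-th component of $P_n(v)$ is
    $A_{n,i}v_i+H_{n,i}(v_1,\dots,v_{i-1})$. Here $A_{n,i}$ is linear with
    $\|A_{n,i}^{-1}\|\le C$, and $H_{n,i}$ is a polynomial of degree at most $C$
    with coefficients bounded by $e^{C(n+1)}$.
  \item[(b)] For large $n$, $|\Psi_n\circ\chi_{f^np}|\le e^{Cn}$ on
    $E_{f^np}(b^{n/2})$.
  \end{itemize}
\end{defn}

\begin{prop}\label{nf-order}
  In a triangular normal form, the components of $\Psi_0$ have order at most
  $1$.
\end{prop}

\begin{proof}
  Let $N$ be large and $x\in\Omega_{p,N}$, and put $v^{n}=\Psi_n(f^nx)$.
  By~\eqref{rates} and (b), $|v^{2N}|\le e^{2CN}$. For $n<2N$ we have
  $$v^n_i=A_{n,i}^{-1}\bigl(v^{n+1}_i-H_{n,i}(v^n_1,\dots,v^n_{i-1})\bigr).$$
  Suppose that the components with index less than $i$ are bounded by
  $e^{O(N)}$ for all $n\le2N$. Then so are the terms $H_{n,i}$, and iterating
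  the displayed formula at most $2N$ times gives the same bound for $v^n_i$. By
  induction on $i$, $|v^0|\le e^{O(N)}$, uniformly in $x$.
\end{proof}

\subsection*{Proof of Theorem~\ref{finite}}
We use repeated Taylor truncation; compare~\cite{fw}. Fix $p$ and drop it from
the notation. Let $\beta=\log(1/b)$, and choose $\delta\in(0,1/2)$ with
$a^{2\delta}\ge b^{1/4}$. Let $n\ge1/\delta$ be so large that
$\rho:=b^{n/4}\le1/2$, and let $n'=\lceil(1+\delta)n\rceil\le(1+2\delta)n$.
By~\eqref{rates},
$$\iota_{n'}(E(\rho))\subset\Omega_n,\qquad
\Omega_N\subset\iota_{n'}(E(\rho^2))\quad\text{for }N\le n/2.$$

Suppose that $\vp\in\co(\Omega_n)$ satisfies $|\vp|\le e^S$, with $S\ge0$. The
homogeneous part of degree $d$ of $\vp\circ\iota_{n'}$ is bounded by
$e^S(|v|/\rho)^d$. Let $D$ be the least integer with $\rho^D\le e^{-S-n}$.
Define $\vp'\in\co(\Omega_{n'})$ by letting $\vp'\circ\iota_{n'}$ be the Taylor
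polynomial of degree $D$ of $\vp\circ\iota_{n'}$. Then
\begin{align*}
  |\vp'-\vp|&\le e^S\rho^D\le e^{-n}&&\text{on }\Omega_N,\ N\le n/2,\\
  |\vp'|&\le2e^S\rho^{-D}\le e^{2S+(2+\beta)n}&&\text{on }\Omega_{n'}.
\end{align*}

Now start from any $\vp_0\in\co(W^s_p)$ and a large $n_0$, and iterate this
step. We obtain integers with $(1+\delta)n_j\le n_{j+1}\le2n_j$, and functions
$\vp_j\in\co(\Omega_{n_j})$ with $|\vp_j|\le e^{S_j}$, where $S_j=O(3^j)$. They
converge to some $\vp_\infty\in\co(W^s_p)$, and
$|\vp_\infty-\vp_j|\le2e^{-n_j}$ on $\Omega_N$ whenever $n_j\ge2N$. Taking the
first such $j$ shows that $\vp_\infty$ has order at most
$\theta=\log3/\log(1+\delta)$. Taking $j=0$ shows that $\vp_\infty\to\vp_0$
locally uniformly as $n_0\to\infty$.\qed

\section{A horseshoe}\label{horse}

Let $\Delta$ be the unit disc and $Q=\Delta^2$, with the maximum norm. Put
$\lambda=1/8$ and
$$G_1(x,y)=(\lambda x,\ \lambda^5y),\qquad
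G_2(x,y)=\bigl(\lambda(x^2+y),\ \lambda x+\tfrac12\bigr).$$
These automorphisms of $\C^2$ are $\frac12$-Lipschitz on $\overline Q$, and they
map $\overline Q$ onto disjoint subsets of $\frac34Q$. Let $c_1=1/2$ and
$c_2=-1/2$, and let $\Delta_i$ be the disc of radius $1/4$ about $c_i$. Define
an injective holomorphic map $h$ from $(\Delta_1\cup\Delta_2)\times Q$ into
$Y:=\Delta\times Q$ by
$$h(z,v)=\bigl(4(z-c_i),\ G_i(v)\bigr),\qquad z\in\Delta_i.$$

To make $h$ an automorphism, let $M$ be the quotient of $Y\times\Z$ by the
equivalence relation generated by $(u,n)\sim(h(u),n+1)$. Since $h$ is injective,
each $Y\times\{n\}$ embeds as an open subset of $M$, and the transition maps are
iterates of $h$.

We check that $M$ is Hausdorff, that is, that the graph of each $h^l$ is closed
in $Y\times Y$. For $l=1$ this holds because $\partial\Delta_i$ is mapped to
$\partial\Delta$. For $l>1$, the intermediate points of an orbit segment lie in
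the compact subset $\overline{\Delta_1\cup\Delta_2}\times\frac34\overline Q$ of
$Y$. We may pass to a subsequence along which they converge, and then apply the
case $l=1$.

Thus $M$ is a connected complex manifold. The formula $f(u,n)=(u,n-1)$ defines
an automorphism of $M$ which extends $h$ on $Y=Y\times\{0\}$. The points whose
full orbit stays in $Y$ form a compact set $K$, on which $f$ is conjugate to the
shift on $\{1,2\}^{\Z}$. It is hyperbolic, with $E^u$ tangent to $\Delta$ and
$E^s$ tangent to $Q$.

As local stable manifolds we may take the fibers $\{z\}\times Q$. The resulting
sets $\Omega_{p,N}$ are interlaced with those of Section~\ref{charts}, up to a
bounded shift in $N$, so they define the same notion of order. If $p$ has
forward itinerary $\omega=\omega_0\omega_1\dots$, then each
$\Omega_N=\Omega_{p,N}$ is a copy of $Q$, and the inclusion
$\Omega_N\subset\Omega_{N+1}$ is given by $G_{\omega_N}$. In particular $W^s_p$,
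together with its exhaustion, depends only on $\omega$.

\section{Proof of Theorem~\ref{wild}}\label{wild-proof}

Periodic points are dense in $K$, and their stable manifolds are biholomorphic
to $\C^2$~\cite{rr}. By Corollary~\ref{gdelta}, (1) holds on a residual set.
Proposition~\ref{nf-order} shows that (2) implies (3). It remains to prove (2).

For an integer $C\ge1$, let $\cz_C$ be the set of forward itineraries for which
there is a holomorphic function $\vp$ on $\bigcup\Omega_N$ with
\begin{equation}\label{growth}
  \sup_{\Omega_N}|\vp|\le\exp\bigl(C(N+1)^{4/3}\bigr)\quad\text{for all }N,
  \qquad\operatorname{diam}\vp(\Omega_0)\ge1/C.
\end{equation}
If (2) fails at $p$, then the itinerary of $p$ lies in some $\cz_C$. Each
$\cz_C$ is closed, by Montel's theorem and a diagonal argument. So it is enough
to prove the following.

\begin{prop}\label{nowhere}
  Every finite word has an extension which does not belong to $\cz_C$.
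\end{prop}

Fix a word of length $n_0\ge1$, and let $\ell$ be a large integer. Continue the
word by $\ell$ blocks, numbered $0\le j<\ell$. The $j$-th block consists of
$\tau_j=2\ell\,4^j$ symbols $1$ followed by one symbol $2$. After that, continue
arbitrarily. Let $T$ be the time at which the last block ends. For large $\ell$,
$$T\le\ell\,4^\ell\quad\text{and}\quad T-n_0\ge T/2.$$

Let $(x_0,y_0)$ be the coordinates on $\Omega_{n_0}\cong Q$, and let $(x_j,y_j)$
be the coordinates after $j$ blocks. Then
$$x_{j+1}=\lambda\bigl(\lambda^{2\tau_j}x_j^2+\lambda^{5\tau_j}y_j\bigr),\qquad
y_{j+1}=\lambda^{\tau_j+1}x_j+\tfrac12.$$
Define $s_0=0$ and $s_{j+1}=2s_j+2\tau_j+1$. Since $\tau_{j+1}=4\tau_j$,
induction gives $s_j\le\tau_j-1$. The functions $u_j=\lambda^{-s_j}x_j$ satisfy
\begin{equation}\label{tower}
  u_{j+1}=u_j^2+\kappa_jy_j,\qquad
  0<\kappa_j=\lambda^{3\tau_j-2s_j}\le\lambda^{\tau_j}\le64^{-\ell}.
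\end{equation}
Let $\eta_j=\sup_{\Omega_{n_0}}|u_j-x_0^{2^j}|$. We have $|y_j|\le1$ on
$\Omega_{n_0}$, so $\eta_{j+1}\le3\eta_j+64^{-\ell}$ as long as $\eta_j\le1$.
Therefore
\begin{equation}\label{powers}
  \eta_j\le3^\ell\,64^{-\ell}\le20^{-\ell},\qquad0\le j\le\ell.
\end{equation}

The next lemma says that, on $\Omega_{n_0}$, a polynomial of moderate degree in
the coordinates of $\Omega_T$ is nearly a function of a high power of $x_0$.

\begin{lem}\label{basis}
  Let $1\le D<2^r$ and $r\le\ell$. The polynomials of degree at most $D$ in
  $(x_\ell,y_\ell)$ have a basis $\{m_e\}$, with at most $(D+1)^2$ elements,
  such that
  $$\sup_{\Omega_{n_0}}\bigl|m_e-x_0^{\nu(e)}\bigr|\le(1+20^{-\ell})^D-1.$$
  Here the $\nu(e)$ are distinct non-negative multiples of $2^{\ell-r}$.
\end{lem}

\begin{proof}
  For $j\ge1$, $y_j$ is a non-constant affine function of $u_{j-1}$. Thus
  $(u_\ell,u_{\ell-1})$ are affine coordinates on $\Omega_T$. Moreover,
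  by~\eqref{tower}, $u_{j-1}$ is a non-constant affine function of
  $u_{j+1}-u_j^2$ for $1\le j<\ell$. By induction on $i$, the function
  $u_{\ell-i}$, $1\le i\le\ell$, is a polynomial in $(u_\ell,u_{\ell-1})$ whose
  homogeneous part of top degree is a nonzero multiple of
  $u_{\ell-1}^{2^{i-1}}$. Consider
  $$m_e=u_\ell^{e_0}\,u_{\ell-1}^{e_1}\cdots u_{\ell-r}^{e_r},\qquad
  e_0\ge0,\quad e_1,\dots,e_r\in\{0,1\}.$$
  The top part of $m_e$ is a nonzero multiple of $u_\ell^{e_0}u_{\ell-1}^{d}$,
  where $d=\sum_{i\ge1}e_i2^{i-1}$. Every $d<2^r$ arises exactly once in this
  way. So the $m_e$ with $e_0+d\le D$ form a basis. Each is a product of at most
  $D$ of the $u_j$, and the estimate follows from~\eqref{powers} with
  $\nu(e)=\sum_{i=0}^re_i2^{\ell-i}$. These numbers are distinct by uniqueness
  of binary expansions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nowhere}]
  Suppose that $\vp$ satisfies~\eqref{growth} for the itinerary just
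  constructed. All estimates below are as $\ell\to\infty$, with $C$ and $n_0$
  fixed, and are uniform in $\vp$.

  In the coordinates of $\Omega_T\cong Q$, the set $\Omega_{n_0}$ lies in
  $\frac34Q$ and has diameter at most $2^{1-T/2}$. Expand $\vp$ about one of its
  points, and let $\Pi$ be the Taylor polynomial of degree $D$. Cauchy's
  estimates on a bidisc of radius $1/4$ give
  $$\sup_{\Omega_{n_0}}|\vp-\Pi|\le\exp\bigl(C(T+1)^{4/3}\bigr)\,2^{-TD/4}$$
  for large $\ell$. We can therefore choose $D\ge1$ with
  $$D=O(T^{1/3})=O(\ell^{1/3}4^{\ell/3})$$
  so that the left side tends to $0$. Let $r$ be the least integer with
  $2^r>D$. Then $r\le3\ell/4$ for large $\ell$.

  Using Lemma~\ref{basis}, write $\Pi=\sum c_em_e$, and put
  $$q(x_0)=\sum c_ex_0^{\nu(e)},\qquad\gamma=\max|c_e|.$$
  On $\Omega_{n_0}$ we have $|\Pi-q|\le\epsilon\gamma$, where
  $$\epsilon=(D+1)^2\bigl((1+20^{-\ell})^D-1\bigr)=O(\ell\,5^{-\ell}).$$
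  Let $C_1=\exp(C(n_0+1)^{4/3})$, so that $|\Pi|\le C_1+1$ on $\Omega_{n_0}$.
  The exponents $\nu(e)$ are distinct, so Cauchy's estimates for $q$ on $\Delta$
  give $\gamma\le C_1+1+\epsilon\gamma$. Hence $\gamma\le2(C_1+1)$, and
  $\vp-q\to0$ uniformly on $\Omega_{n_0}$.

  Finally, $|x_0|\le3/4$ on $\Omega_0$, and every nonzero $\nu(e)$ is at least
  $2^{\ell-r}\ge2^{\ell/4}$. Thus, on $\Omega_0$,
  $$|q-q(0)|\le\gamma\sum_{\nu\ge2^{\ell/4}}(3/4)^\nu\longrightarrow0.$$
  For large $\ell$ this contradicts $\operatorname{diam}\vp(\Omega_0)\ge1/C$.
\end{proof}

The sets $\cz_C$ are therefore nowhere dense, and Theorem~\ref{wild} follows
from Baire's theorem.\qed

\subsection*{Final remarks}
The proofs of Theorems~\ref{main} and~\ref{finite} use only the contracting
charts of Section~\ref{charts}. They apply equally to the strong stable
lamination of a partially hyperbolic compact set.

Two questions are left open. The first is whether the map $\Psi$ of
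Theorem~\ref{main} can be chosen with components of finite order.
Theorem~\ref{finite} supplies many functions of finite order, but it does not
supply a uniformization made of them. A natural test case is the horseshoe of
Section~\ref{horse} with $x^2$ replaced by $x^2+x^m$, $m$ large, and with the
constants adjusted. I was not able to uniformize all of its stable manifolds
directly. The second question is whether $\Psi$ can be chosen holomorphic in a
parameter on which $f$ depends holomorphically. The cutoff functions of
Section~\ref{glue} give no information on this.

\end{document}
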